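\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{{\bf A}}
\newcommand{\bP}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\kx}{k[\x]}
\newcommand{\kxr}{k(\x)}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\nd}{\noindent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}
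\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pl}{pl}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms with irrational invariant fields]
{Polynomial automorphisms of characteristic order with irrational invariant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a field $k$ of characteristic $p>0$ which is not algebraic over $\Fp$.
We study the invariant field of an automorphism of order $p$ of
$k[x_1,\ldots,x_n]$. This field is rational if the automorphism is linear,
if it comes from a $\Ga$-action, or if $n\le 2$.

(1) For every $n\ge p+2$, we construct an explicit automorphism of order $p$
whose invariant field is not retract rational, and hence not stably rational.
For $p=2$, this gives an involution of $\A^4_k$.
(2) We deduce that this automorphism is not a quasi-translation, which answers
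a question of Kuroda. It lies in no connected linear algebraic group, even
birationally and after adding variables.
(3) We show that every finite group of order divisible by $p$ acts on some
polynomial ring over $k$ with an invariant field which is not retract rational.
Thus, the theorem of Kuniyoshi and Gasch\"utz fails for polynomial actions
of every nontrivial $p$-group.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

We work over a field $k$ of characteristic $p>0$, and write
$\kx=k[x_1,\ldots,x_n]$ for the polynomial ring and $\kxr$ for its field of
fractions. An element $\phi\in\Aut_k\kx$ of order $p$ has an invariant ring
$\kx^\phi$ and an invariant field $\kxr^\phi$.
Following Kuroda~\cite{K1,K2}, we call $\phi$

\nd $\bullet$ {\it exponential} if it is the time-one map of a $\Ga$-action
on $\A^n_k$;

\nd $\bullet$ a {\it quasi-translation} if some localization of $\kx$ at a
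multiplicative set of nonzero invariants is a polynomial ring $A[r]$ in one
variable, where $\phi$ fixes the subring $A$ pointwise and $\phi(r)-r\in A$.

\nd These notions are related to rationality as follows
(see \cite[\S 1]{K2} and \S\ref{sect:rational}):
\begin{equation}\label{eq:chain}
\begin{aligned}
\phi\text{ is exponential}
&\ \Rightarrow\ \phi\text{ is a quasi-translation}
\ \Rightarrow\ \kxr^\phi\text{ is rational}\\
&\ \Rightarrow\ \kxr^\phi\text{ is stably rational}
\ \Rightarrow\ \kxr^\phi\text{ is retract rational}.
\end{aligned}
\end{equation}

A basic problem is how far the automorphisms of order $p$ are governed by
$\Ga$-actions. For $n\le 2$, all of them are exponential
(cf.~\cite{Maubach,Miyanishi} and \cite[Theorem 2.2]{K1}).
For $n=3$, Kuroda~\cite{K1} found automorphisms of order $p$ which fix no
variable. His examples are exponential, and he asked whether every automorphism
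of order $p$ is so \cite[Question 7.5]{K1}.
In \cite{K2}, he constructed counterexamples to the analogous statement over a
UFD which is not a field. Those are still quasi-translations, and he left open
whether every polynomial automorphism of order $p$ is a quasi-translation
\cite[\S 1 and Question 7.8]{K2}.

The right end of (\ref{eq:chain}) belongs to Noether's problem.
Kuniyoshi~\cite{Kuniyoshi} and Gasch\"utz~\cite{Gaschutz} proved that, in
characteristic $p$, a linear action of a finite $p$-group has a rational
invariant field. Fleischmann and Woodcock~\cite{FW} showed that a free
triangular action of such a group has a stably polynomial invariant ring.
For finite connected group schemes, a negative answer to Noether's problem
was recently given in \cite{UDF}. This leaves the following question, a negative
answer to which settles both questions of Kuroda.

\begin{q}\label{q:main}
Is $\kxr^\phi$ rational, or at least retract rational, for every
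$\phi\in\Aut_k\kx$ of order $p$?
\end{q}

Our results fall into three parts.

\smallskip
\nd 1) We answer Question~\ref{q:main} in the negative in every positive
characteristic.

\begin{thm}\label{thm:main}
Assume that $k$ is not algebraic over $\Fp$, and let $n\ge p+2$.
Then there exist $\phi\in\Aut_k\kx$ of order $p$ and $s\in\kx$ with
$\phi(s)=s+1$ such that $\kxr^\phi$ is not retract rational over $k$.
This remains true after extending $k$, and after adding variables fixed
by $\phi$.
\end{thm}

The automorphism is easy to describe. It permutes $u_1,\ldots,u_p$ cyclically
and sends $s$ to $s+1$ in the ring
$$
k[s,y,u_1,\ldots,u_p,v]/\bigl(u_1\cdots u_p-P(s^p-s,y)\bigr),
$$
which is a polynomial ring for the polynomial $P$ in (\ref{eq:P}).
For $p=2$ and $k$ as in the theorem, only the case $n=3$ of
Question~\ref{q:main} remains open. Our method says nothing when $n<p+2$,
or when $k$ is algebraic over $\Fp$.

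\smallskip
\nd 2) The theorem rules out much weaker links with $\Ga$-actions than those in
Kuroda's questions. It also bears on the {\it plinth ideal}
$\pl(\phi):=(\phi-{\rm id})(\kx)\cap\kx^\phi$.
For the families studied in \cite{K1}, this ideal is principal exactly when
$\kx^\phi$ is a polynomial ring.

\begin{cor}\label{cor:main}
The automorphism $\phi$ in Theorem~{\rm\ref{thm:main}} has the following
properties.

\nd{\rm (i)} It is not a quasi-translation, and hence is not exponential.

\nd{\rm (ii)} Over an algebraic closure of $k$, it is not birationally conjugate
to an element of any connected linear algebraic group acting on a variety.

\nd{\rm (iii)} $\pl(\phi)$ is the unit ideal, and $\kx^\phi$ is smooth over $k$.
However, $\kx^\phi$ is not a retract of a polynomial ring over $k$.
In particular, it is not stably polynomial.

\nd{\rm (iv)} Twisting by $\phi$ gives a form of $\A^n$ over $k(t)$ which is split
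by an Artin--Schreier extension and is not stably rational over $k(t)$.
\end{cor}

\nd 3) The same phenomenon occurs for every finite group in the modular case.

\begin{thm}\label{thm:groups}
Assume that $k$ is not algebraic over $\Fp$. Let $\Gamma$ be a finite group
of order divisible by $p$, and let $n\ge(p+2)|\Gamma|/p$.
Then $\Gamma$ acts faithfully on the $k$-algebra $\kx$ in such a way that
$\kxr^\Gamma$ is not retract rational over $k$.
\end{thm}

The proofs draw on two lines of earlier work.
The curve $P=0$ is modeled on the non-rectifiable lines of Segre~\cite{Segre}
and Nagata~\cite{Nagata}. The passage from such a line to a polynomial ring is
the device of Asanuma~\cite{Asanuma}, which also underlies Gupta's
counterexample to cancellation~\cite{Gupta}.
The quotient by $\phi$ is given by a norm equation over a plane.
We choose $P$ so that, as a parameter tends to zero, the associated Brauer class
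breaks into $p$ classes with disjoint ramification, as in the example of Artin
and Mumford~\cite{AM}. We then use the specialization method of
Voisin~\cite{Voisin} and Colliot-Th\'el\`ene--Pirutka~\cite{CTP}.
This method was applied to conic bundles in \cite{HKT}, and in characteristic two
in \cite{ABBB,AA}. We follow Schreieder's idea~\cite{Schreieder} of replacing the
study of singularities by the vanishing of a cohomology class.
The version we need is proved directly, and uses no resolution of singularities.

Section~\ref{sect:prelim} collects standard facts.
The automorphisms are constructed in Section~\ref{sect:family}, and the
obstruction in Section~\ref{sect:cycles}.
Section~\ref{sect:field} contains the proofs of the results above, and
Section~\ref{sect:questions} some open questions.

\section{Preliminary}\label{sect:prelim}

All fields have characteristic $p$. We put $\wp(f):=f^p-f$ and $H:=\Z/p\Z$.
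Varieties are geometrically integral, while curves are only assumed to be integral.

\subsection{Rationality}\label{sect:rational}

A $k$-variety $Y$ is {\it retract rational} if there exist nonempty open subsets
$U\subset Y$ and $W\subset\A^N_k$ and morphisms $U\to W\to U$ whose composite is
the identity. This property depends only on the function field, is preserved
by extension of $k$, and holds for stably rational varieties
(cf.~\cite{Saltman}). Joining two points of $W$ by a line, we get the following.

\smallskip
\nd (R) For each field $F\supset k$ and $q_0,q_1\in U(F)$, there exist an open
subset $L\subset\A^1_F$ containing $0$ and $1$, and a morphism $L\to U_F$
sending $0$ to $q_0$ and $1$ to $q_1$.

\begin{lem}\label{lem:rational}
Let $\phi\in\Aut_k\kx$ be of order $p$.

\nd{\rm (i)} If $\phi$ is a quasi-translation, then $\kxr^\phi$ is rational.

\nd{\rm (ii)} Assume that $k$ is algebraically closed. If $\phi$ is birationally
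conjugate to an element of a connected linear algebraic group acting on a
variety $M$, then $\kxr^\phi$ is stably rational.
\end{lem}

\begin{proof}
(i) Let $A$ and $r$ be as in the definition. Let $K$ be the field of fractions
of $A$, and put $e:=\phi(r)-r\ne0$. We have $k\subset A$, since the units of
$A[r]$ lie in $A$. Then $\kxr^\phi=K(r^p-e^{p-1}r)$ is $k$-isomorphic to
$K(r)=\kxr$.

(ii) We may assume that the group acts faithfully. The element then has order $p$,
so it lies in the unipotent radical $N$ of a Borel subgroup. Identify $H$ with
the subgroup it generates. Let $H$ act on $M\times N$ diagonally, by left
translation on $N$.

The field $k(M\times N)^H$ is the function field of an $N$-torsor over $k(M)^H$.
This torsor is trivial, because $N$ is a successive extension of copies of $\Ga$.
Hence $k(M\times N)^H$ is purely transcendental over $k(M)^H$.
On the other hand, $(m,u)\mapsto(u^{-1}m,u)$ identifies $k(M\times N)^H$ with the
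function field of $M\times(H\backslash N)$. Here, $M$ is rational, and
$H\backslash N$ is an affine space by Rosenlicht~\cite{Rosenlicht}.
\end{proof}

\subsection{Twists}\label{sect:twist}

For a field $E$ and $f\in E$, we set $E_f:=E[S]/(S^p-S-f)$, on which the generator
of $H$ acts by $S\mapsto S+1$. Every $H$-torsor over $E$ is of the form $\Spec E_f$.

Let $M$ be an affine $E$-variety with an $H$-action. Its {\it twist}
${}_fM:=\Spec(E[M]\otimes_EE_f)^H$ is a form of $M$, and has a finite surjective
morphism to $M/H$. The $E$-points of ${}_fM$ are the $H$-equivariant
$E$-algebra homomorphisms $E[M]\to E_f$. Twisting commutes with products.

For a complete discretely valued field $F$, the implicit function theorem gives
the following.

\smallskip
\nd (T1) If $M$ is a smooth $F$-variety, then each nonempty subset of $M(F)$
which is open for the valuation topology is Zariski dense in $M$.

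\nd (T2) For each $f\in F$, the norms from $F_f^*$ form an open subgroup of $F^*$.

\subsection{Brauer groups}\label{sect:Brauer}

Let $E$ be a field, $f\in E$ and $h\in E^*$. We denote by $[f,h)\in\Br(E)$ the
class of the cyclic algebra with generators $S$, $J$ and relations
$S^p-S=f$, $J^p=h$ and $JSJ^{-1}=S+1$. Differentials are always taken over $\Fp$.
The following facts are in \cite[Chapter 4, \S 5.4 and \S 9.2]{GS}.

\smallskip
\nd (B1) The symbol $[f,h)$ is additive in $f$ and multiplicative in $h$, and
$[f^p,h)=[f,h)$. It vanishes if and only if $h$ is a norm from $E_f$.

\nd (B2) There is an additive map $\theta:\Omega^1_E\to\Br(E)$ with
$\theta(f\,dh/h)=[f,h)$. It commutes with field extensions and kills exact forms.

\nd (B3) If $E'$ is the function field of the Severi--Brauer variety of a central
simple $E$-algebra, then the kernel of $\Br(E)\to\Br(E')$ is generated by the
class of this algebra (Amitsur's theorem).

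\smallskip
Let $\cO$ be a discrete valuation ring with field of fractions $E$.
The map $\Br(\cO)\to\Br(E)$ is injective. We call a class in its image
{\it unramified}. Such a class has a well-defined {\it value} in the Brauer group
of the residue field. For this and the next two facts, see
\cite[Chapter 3 and \S 6.4]{CTS}.

\smallskip
\nd (B4) If $\cO$ is complete, then an unramified class with value zero is zero.

\nd (B5) Let $C$ be a regular projective curve over a field $\kappa$. Assume that
$\delta\in\Br(\kappa(C))$ is unramified at each closed point $\fp$, with value
$\delta(\fp)$. Then
$$
\sum_{\fp}\ord_\fp(h)\cores_{\kappa(\fp)/\kappa}\delta(\fp)=0
\quad\text{for all }h\in\kappa(C)^*.
$$

\nd Here, the corestriction is defined for all finite extensions, separable or not.
It is transitive, and restriction followed by corestriction is multiplication by
the degree.

\begin{lem}\label{lem:value}
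For $f,h\in\cO$, the class $\theta(f\,dh)$ is unramified with value
$\theta(\ol f\,d\ol h)$, where the bar denotes the residue class.
\end{lem}

\begin{proof}
Consider the $\cO$-algebra with generators $I$, $J$ and relations
$I^p=f$, $J^p=h$ and $JI-IJ=1$. It is an Azumaya algebra, because the Weyl
algebra over $\Fp$ is Azumaya over its center $\Fp[I^p,J^p]$
(cf.~\cite{Revoy}). So it suffices to show that, over any field $K$, the algebra
given by these relations has class $\theta(f\,dh)$.

If $h\ne0$, then $S:=IJ$ satisfies $S^p-S=fh$ and $JSJ^{-1}=S+1$.
Hence the class is $[fh,h)=\theta(f\,dh)$.
If $h=0$, then the algebra acts on the $p$-dimensional space $K[I]/(I^p-f)$
with $J=d/dI$, and so is split.
\end{proof}

\section{A family of automorphisms}\label{sect:family}

\subsection{Construction}

Fix $c\in k$, and put $\ep:=c^{p^2}$. We define elements of $k[x,y]$ by
\begin{equation}\label{eq:P}
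z:=y^p+\ep^{p(2p-3)}x^{2p-1},\quad
g:=(1+c^{p(p-1)})z-\ep^{p-1}z^p,\quad
P:=g^p-x.
\end{equation}
We regard $k[x,y]$ as a subring of the polynomial ring $k[s,y]$ by $x=s^p-s$,
and set
$$
B:=k[s,y,u_1,\ldots,u_p,v]/(u_1\cdots u_p-P).
$$
The defining polynomial is linear and primitive in $u_p$. Hence $B$ is a domain
of transcendence degree $p+2$ over $k$. Since $s\mapsto s+1$ fixes $x$, we can
define $\phi\in\Aut_kB$ of order $p$ by
\begin{equation}\label{eq:phi}
\phi(s)=s+1,\quad\phi(y)=y,\quad\phi(v)=v,\quad
\phi(u_i)=u_{i+1}\quad(u_{p+1}:=u_1).
\end{equation}

To find variables of $B$, we put
$$
\lambda(T):=T-\wp(c^{p-1}T)=(1+c^{p-1})T-c^{p(p-1)}T^p,
$$
and define elements of $k[s,y]$ by
$$
w:=y+\ep^{2p-3}g^{2p-1},\qquad
\tau:=s-\lambda(w)^p-\lambda(w)+c^{p-1}w.
$$

\begin{lem}\label{lem:line}
$k[s,y]/(P)$ is the polynomial ring over $k$ in the image of $\tau$.
\end{lem}

\begin{proof}
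We compute modulo $P$. From $g^p\equiv x$, we get $w^p\equiv z$.
Hence $\lambda(w)^p\equiv g$, and so $\lambda(w)^{p^2}\equiv x$. It follows that
$$
\wp(\tau)=x-\lambda(w)^{p^2}+\lambda(w)+\wp(c^{p-1}w)\equiv w.
$$
Therefore, we have $s\equiv\xi(\tau)$ and $y\equiv\eta(\tau)$, where
\begin{align*}
\xi(T)&:=T+\lambda(\wp(T))^p+\lambda(\wp(T))-c^{p-1}\wp(T),\\
\eta(T)&:=\wp(T)-\ep^{2p-3}\lambda(\wp(T))^{p(2p-1)}.
\end{align*}
Thus $\tau$ generates $k[s,y]/(P)$. This ring has dimension one, since $P$ is not
constant. Hence the image of $\tau$ is transcendental over $k$.
\end{proof}

By the lemma, the substitution $(s,y)\mapsto(\xi(T),\eta(T))$ sends $P$ to $0$
and $\tau$ to $T$. The next proof is Asanuma's argument in our setting.

\begin{prop}\label{prop:polynomial}
Put $u:=u_1\cdots u_{p-1}$. Then $B$ is the polynomial ring over $k$ in
$$
x_i:=u_i\ \ (1\le i<p),\quad x_p:=\tau+uv,\quad
x_{p+1}:=\frac{s-\xi(x_p)}{u},\quad x_{p+2}:=\frac{y-\eta(x_p)}{u}.
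$$
\end{prop}

\begin{proof}
Modulo $uB$, we have $P=uu_p\equiv0$ and $x_p\equiv\tau$.
Hence $s\equiv\xi(x_p)$ and $y\equiv\eta(x_p)$, which shows that $x_{p+1}$ and
$x_{p+2}$ lie in $B$.

Set $B':=k[x_1,\ldots,x_{p+2}]$. This ring contains $u$, and hence contains
$s=\xi(x_p)+ux_{p+1}$ and $y=\eta(x_p)+ux_{p+2}$.
Substituting these expressions into $P$ and $\tau$, we get $P\in uB'$ and
$\tau-x_p\in uB'$. Thus $u_p=P/u$ and $v=(x_p-\tau)/u$ lie in $B'$, and so $B'=B$.
The $p+2$ generators are algebraically independent, since $B$ has transcendence
degree $p+2$.
\end{proof}

\begin{example}
(i) If $p=2$, then $\phi$ is an involution of $k[x_1,x_2,x_3,x_4]$, and
$$
P=x+(1+c^4)(y^2+c^8x^3)^2+c^8(y^2+c^8x^3)^4.
$$

\nd (ii) If $c=0$, then $\tau=s-y^p-y$ and $y=\wp(\tau)+P$.
Hence $B=k[\tau,u_1,\ldots,u_p,v]$, and $\phi$ is affine in these variables.
The irrational examples arise when $c$ is transcendental over $\Fp$.
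\end{example}

\subsection{The quotient}

Set $X:=\Spec B\simeq\A_k^{p+2}$, on which $H$ acts through $\phi$.
The invariants $x$ and $y$ define a morphism $\rho:X/H\to\A^2_k$.
We also write $\rho$ for the induced morphisms from $X$ and from its twists.

\begin{definition}
Let $E\supset k$ be a field. We call $(x_0,y_0)\in E^2$ {\it admissible} if
$P(x_0,y_0)$ is the norm of an element of $E_{x_0}$.
\end{definition}

\begin{lem}\label{lem:admissible}
{\rm (i)} The image under $\rho$ of each $E$-point of $X/H$ is admissible.

\nd{\rm (ii)} If $(x_0,y_0)\in E^2$ is admissible, then it is the image under
$\rho$ of an $E$-point of the twist ${}_{x_0}(X_E)$.
\end{lem}

\begin{proof}
(i) Since $\phi(s)=s+1$, the elements $1,s,\ldots,s^{p-1}$ form a basis of $B$
over $B^\phi$ (cf.~\cite[\S 2.3]{K1}). Thus
\begin{equation}\label{eq:etale}
B\simeq B^\phi[S]/(S^p-S-x).
\end{equation}
Hence a $k$-algebra homomorphism $B^\phi\to E$ with $(x,y)\mapsto(x_0,y_0)$
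extends to an equivariant homomorphism $B\to E_{x_0}$. The image of $u_1$ has
norm $P(x_0,y_0)$.

(ii) Send $s$, $y$ and $v$ to $S$, $y_0$ and $0$. Send $u_1,\ldots,u_p$ to the
successive conjugates of an element of norm $P(x_0,y_0)$.
\end{proof}

\section{An invariant of zero-cycles}\label{sect:cycles}

\subsection{Two Brauer classes}

Let $E$ be a field. For $a,b\in E$, we put
$$
\zeta:=b^p+a^{2p-1},
$$
and define elements of $\Br(E)$ by
$$
\alpha(a,b):=\theta\Bigl(\frac{a\,da}{\zeta-\zeta^p}\Bigr)
\quad\text{if }\zeta\notin\Fp,\qquad
\beta(a,b):=\theta\Bigl(\frac{a\,da}{\zeta}\Bigr)
\quad\text{if }\zeta\ne0.
$$
We extend $\beta$ to all of $\bP^1(E)\times\bP^1(E)$ by setting
$$
\beta(a,b):=0\quad\text{if }a=\infty,\ \ b=\infty,\ \text{ or }\ \zeta=0.
$$
Both classes commute with field extensions. We shall use three identities.

\smallskip
\nd {\bf 1}$^\circ$ Assume that $a\ne0$ and $\zeta\notin\Fp$, and put
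$m:=-a^{3-2p}$. Since $d(\zeta-\zeta^p)=d\zeta=-a^{2p-2}da$, we have
$a\,da=m\,d\zeta$. Hence
$$
\alpha(a,b)=[m,\zeta-\zeta^p)\quad\text{and}\quad
\beta(a,b)=[m,\zeta)=\theta(m\,d\zeta/\zeta).
$$

\nd {\bf 2}$^\circ$ We have $1/(\zeta-\zeta^p)=1/\zeta-\zeta^{p-2}/(\zeta^{p-1}-1)$.
Hence $\alpha(a,b)=0$ implies
$$
\beta(a,b)=\theta\Bigl(\frac{\zeta^{p-2}a}{\zeta^{p-1}-1}\,da\Bigr).
$$

\nd {\bf 3}$^\circ$ We have $\theta(a\,da)=0$. Indeed, $a\,da$ is exact if $p>2$.
If $p=2$ and $a\ne0$, then $\theta(a\,da)=[a^2,a)=[a,a)=\theta(da)=0$.

\smallskip
The first lemma says that $\alpha$ can vanish while $\beta$ does not.

\begin{lem}\label{lem:nonzero}
For each field $k_0$, there exist a field $\kappa\supset k_0$ and $a,b\in\kappa$
such that $\zeta\notin\Fp$, $\alpha(a,b)=0$ and $\beta(a,b)\ne0$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be indeterminates, and put $K:=k_0(a,b)$.
Let $\kappa$ be the function field of the Severi--Brauer variety of a
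$K$-algebra of class $\alpha(a,b)$. By (B1), (B3) and 1$^\circ$, it suffices to
show that $h_j:=\zeta(\zeta-\zeta^p)^{-j}$ is not a norm from $K_m$ for any
$j\in\Z$.

For $i=0,1$, let $\nu_i$ be the valuation of $K$ given by the irreducible
polynomial $\zeta-i=(b-i)^p+a^{2p-1}$. Its residue field is $k_0(t)$, with
$\ol a=t^p$ and $\ol b=i-t^{2p-1}$. The element $m$ is a unit for $\nu_i$,
with residue $-t^{-p(2p-3)}$. Modulo $\wp(k_0(t))$, this residue equals $-t^{-e}$,
where $e\ge1$ is the prime-to-$p$ part of $2p-3$.
Every pole of an element of $\wp(k_0(t))$ has order divisible by $p$.
Hence $\ol m\notin\wp(k_0(t))$, and $\nu_i$ is inert in $K_m$.

It follows that $p$ divides $\nu_i(h)$ for every nonzero norm $h$ and $i=0,1$.
This fails for $h_j$, because $\nu_0(h_j)=1-j$ and $\nu_1(h_j)=-j$.
\end{proof}

The second lemma says that $\beta$ is unramified on every curve on which $\alpha$
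vanishes. Moreover, its values agree with our extension by zero.

\begin{lem}\label{lem:curve}
Let $C$ be a regular projective curve over a field $\kappa$, and let
$a,b\in\kappa(C)$. Assume that either $\zeta\in\Fp$ or $\alpha(a,b)=0$.
Then, for every $h\in\kappa(C)^*$,
$$
\sum_{\fp}\ord_\fp(h)\cores_{\kappa(\fp)/\kappa}\beta(a(\fp),b(\fp))=0.
$$
\end{lem}

\begin{proof}
If $\zeta\in\Fp$, then each $\beta(a(\fp),b(\fp))$ is either zero by definition,
or an integer multiple of $\theta(a(\fp)\,da(\fp))$, which is zero by 3$^\circ$.

Assume that $\zeta\notin\Fp$ and $\alpha(a,b)=0$. By (B5), it suffices to show
that $\beta(a,b)$ is unramified at each closed point $\fp$, with value
$\beta(a(\fp),b(\fp))$. Let $(\cO,\fm)$ be the local ring at $\fp$.
We apply Lemma~\ref{lem:value} in four cases.

(a) Suppose that $a\notin\cO$. Then $m=-a^{3-2p}$ lies in $\fm$.
Write $\zeta=et^j$, where $e\in\cO^*$ and $t$ is a uniformizer. By 1$^\circ$,
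$$
\beta(a,b)=\theta\bigl((jm/t)\,dt\bigr)+\theta\bigl((m/e)\,de\bigr).
$$
Both terms are unramified. Their values are zero, since $t$ and $m/e$ lie in $\fm$.

(b) Suppose that $a\in\cO$ and $b\notin\cO$. Then $\zeta\notin\cO$, and so
$a/\zeta\in\fm$. Hence $\beta(a,b)$ is unramified with value zero.

(c) Suppose that $a,b\in\cO$ and $\zeta\in\cO^*$. Then $a/\zeta\in\cO$.
Hence $\beta(a,b)$ is unramified with value $\beta(a(\fp),b(\fp))$.

(d) Suppose that $a,b\in\cO$ and $\zeta\in\fm$. Then $\beta(a,b)$ is unramified by
2$^\circ$. Its value is zero if $p>2$. If $p=2$, the value is
$\theta(\ol a\,d\ol a)$, which is zero by 3$^\circ$.

In cases (a), (b) and (d), we have $\beta(a(\fp),b(\fp))=0$ by definition.
\end{proof}

\subsection{Specialization}\label{sect:sp}

From now on, we assume that $c\ne0$. The polynomial $P$ was chosen so that the
class $[x,P)$ degenerates to $-\alpha$ as $c$ tends to zero.

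\begin{lem}\label{lem:reduction}
Let $E\supset k$ be the field of fractions of a discrete valuation ring
$(\cO,\fm)$ with $c\in\fm$. Let $x,y\in E$ be such that
$$
a:=\ep^{p-1}x\quad\text{and}\quad b:=c^py
$$
lie in $\cO$, and assume that $\ol\zeta\notin\Fp$.
Then $P(x,y)\ne0$, and $[x,P(x,y))$ is unramified with value $-\alpha(\ol a,\ol b)$.
\end{lem}

\begin{proof}
We write $z$, $g$ and $P$ for their values at $(x,y)$, and put $G:=\ep g$.
Since $1+p(2p-3)=(p-1)(2p-1)$, we see from (\ref{eq:P}) that
$$
\ep z=\zeta,\qquad G=(1+c^{p(p-1)})\zeta-\zeta^p,\qquad \ep^pP=G^p-\ep a.
$$
Thus $\ol G=\ol\zeta-\ol\zeta^p\ne0$, and $G^p-\ep a$ is a unit of $\cO$.
In particular, $P\ne0$.

We have $x=g^p-P$ and $[P,P)=\theta(dP)=0$. Hence $[x,P)=[g^p,P)=[g,P)$.
Since $dP=-dx$ and $d\ep=0$, it follows that
$$
[x,P)=-\theta\Bigl(\frac{g\,dx}{P}\Bigr)
=-\theta\Bigl(\frac{G\,da}{G^p-\ep a}\Bigr).
$$
By Lemma~\ref{lem:value}, this class is unramified with value
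$-\theta(\ol G\,d\ol a/\ol G^p)$.

If $\ol a=0$, then this value and $\alpha(\ol a,\ol b)$ are both zero.
Otherwise, we use $\ol G=(\ol b-\ol\zeta)^p+\ol a^{2p-1}$ to write
$$
\frac{\ol G\,d\ol a}{\ol G^p}
=d\Bigl(\frac{(\ol b-\ol\zeta)^p\,\ol a}{\ol G^p}\Bigr)
+\Bigl(\frac{\ol a^2}{\ol G}\Bigr)^p\,\frac{d\ol a}{\ol a}.
$$
By (B1) and (B2), the image of this form under $\theta$ is
$[\ol a^2/\ol G,\ol a)=\alpha(\ol a,\ol b)$.
\end{proof}

Now let $\kappa$ be a field, and set $R:=\kappa[[\pi]]$ and $F:=\kappa((\pi))$.
Assume that $k\subset F$ and $c\in\pi R$. Put $Q:=\bP^1\times\bP^1$.
We regard $\A^2_F$ as an open subset of $Q_F$ by
\begin{equation}\label{eq:embedding}
(x,y)\longmapsto(a,b):=(\ep^{p-1}x,c^py).
\end{equation}

We write $Z_0$ for the group of zero-cycles. Each flat projective $R$-scheme
$\mathcal Y$ has a specialization map
$\spe:Z_0(\mathcal Y_F)\to Z_0(\mathcal Y_\kappa)$, which sends a closed point to
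the cycle of the special fiber of its closure. This map commutes with proper
push-forward and preserves rational equivalence (cf.~\cite[\S 20.3]{Fulton}).
On $F$-points, it is reduction modulo $\pi$.

We define homomorphisms
$$
\iota:Z_0(Q_\kappa)\to\Br(\kappa),\quad
[\fp]\mapsto\cores_{\kappa(\fp)/\kappa}\beta(a(\fp),b(\fp)),
$$
and
$$
\Phi:=\iota\circ\spe:Z_0(Q_F)\to\Br(\kappa).
$$
The map $\Phi$ need not respect rational equivalence on $Q_F$.
The next proposition shows that it does so along admissible curves.

\begin{prop}\label{prop:key}
Let $C$ be a regular projective curve over $F$, and let $(x,y)\in F(C)^2$ be
admissible. Let $\psi:C\to Q_F$ be the morphism given by
{\rm(\ref{eq:embedding})}. Then $\Phi(\psi_*\dv(h))=0$ for every $h\in F(C)^*$.
\end{prop}

\begin{proof}
Take a projective $R$-model of $C$, form the closure of the graph of $\psi$ in its
product with $Q_R$, and normalize. Since $R$ is excellent, this gives a normal,
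flat and projective $R$-model $\cC$ of $C$, to which $\psi$ extends.

Let $C_1,\ldots,C_r$ be the normalizations of the reduced irreducible components
of $\cC_\kappa$, and let $\psi_i:C_i\to Q_\kappa$ be the induced morphisms.
The cycle $\spe(\dv(h))$ is rationally equivalent to zero on $\cC_\kappa$.
Hence there exist $h_i\in\kappa(C_i)^*$ such that
$$
\spe(\psi_*\dv(h))=\sum_{i=1}^r\psi_{i*}\dv(h_i).
$$
By the properties of the corestriction, we have
\begin{equation}\label{eq:sum}
\iota(\psi_{i*}\dv(h_i))
=\sum_{\fp\in C_i}\ord_\fp(h_i)\cores_{\kappa(\fp)/\kappa}\beta(\psi_i(\fp)).
\end{equation}
We show that (\ref{eq:sum}) is zero for each $i$.

Let $\cO$ be the local ring of $\cC$ at the generic point of the $i$-th component.
It is a discrete valuation ring of $F(C)$ with residue field $\kappa(C_i)$, and
its maximal ideal contains $c$. If $a$ or $b$ is not in $\cO$, then the
corresponding coordinate of $\psi_i$ is identically $\infty$. In this case, every
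term of (\ref{eq:sum}) is zero.

Otherwise, we have $\psi_i=(\ol a,\ol b)$. If $\ol\zeta\notin\Fp$, then
$P(x,y)\ne0$ by Lemma~\ref{lem:reduction}, and $[x,P(x,y))=0$ by admissibility.
The same lemma then gives $\alpha(\ol a,\ol b)=0$.
So either $\ol\zeta\in\Fp$ or $\alpha(\ol a,\ol b)=0$, and (\ref{eq:sum}) is zero
by Lemma~\ref{lem:curve}.
\end{proof}

\section{Invariant field}\label{sect:field}

Let $\Gamma$ be a finite group containing $H$. Choose representatives
$\gamma_1=1,\gamma_2,\ldots,\gamma_d$ of the cosets $H\gamma$.
For $l\ge0$, we set
$$
V:=\{f:\Gamma\to X\mid f(\sigma\gamma)=\sigma f(\gamma)
\text{ for all }\sigma\in H,\ \gamma\in\Gamma\}\times\A^l_k.
$$
The values $f(\gamma_j)$ identify $V$ with $X^d\times\A_k^l$.
By Proposition~\ref{prop:polynomial}, $V$ is an affine space of dimension
$(p+2)d+l$. The group $\Gamma$ acts on $V$ by $(\gamma'f)(\gamma):=f(\gamma\gamma')$,
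and trivially on $\A^l_k$. This action is faithful, since $H$ acts faithfully
on $X$. If $\Gamma=H$, then $V$ is simply $X\times\A^l_k$ with the action
(\ref{eq:phi}).

\begin{thm}\label{thm:V}
If $c$ is transcendental over $\Fp$, then $k(V)^\Gamma$ is not retract rational
over $k$.
\end{thm}

This gives Theorem~\ref{thm:groups}, because a group of order divisible by $p$
contains a copy of $H$. The case $\Gamma=H$ gives Theorem~\ref{thm:main},
including its last assertion, because $k\ni c$ and $l$ are arbitrary.

\subsection{Proof of Theorem~\ref{thm:V}}

Let $V^\circ$ be the dense open subset of $V$ on which $\Gamma$ acts freely.
Suppose that $V^\circ/\Gamma$ is retract rational, and let
$U\subset V^\circ/\Gamma$ be as in \S\ref{sect:rational}.
We construct two points of $U$ which contradict (R).

\smallskip
{\it Step 1. The field $F$.}
All our data descend to a finitely generated subfield of $k$ containing $c$.
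So we may assume that $k$ is finitely generated over $\Fp$.
The $c$-adic valuation of $\Fp(c)$ then extends to a discrete valuation of $k$.
By Cohen's structure theorem, the completion is of the form $k_0((\pi))$, and
$c\in\pi k_0[[\pi]]$.

By Lemma~\ref{lem:nonzero}, there exist a field $\kappa\supset k_0$ and
$a_0,b_0\in\kappa$ such that
$$
b_0^p+a_0^{2p-1}\notin\Fp,\qquad\alpha(a_0,b_0)=0,\qquad\beta(a_0,b_0)\ne0.
$$
We use $R=\kappa[[\pi]]$, $F=\kappa((\pi))$ and $\Phi$ as in \S\ref{sect:sp},
and extend all varieties to $F$. Put
$$
x_0:=\ep^{1-p}a_0,\qquad y_0:=c^{-p}b_0.
$$

\smallskip
{\it Step 2. Points on the twists of $X$.}
By Lemma~\ref{lem:reduction} and (B4), we have $P(x_0,y_0)\ne0$ and
$[x_0,P(x_0,y_0))=0$. Hence $(x_0,y_0)$ is admissible.

Next, fix any $x'\in F$, and let the valuation of $y'\in F$ tend to $-\infty$.
Then the valuation of $g(x',y')$ tends to $-\infty$, so that
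$P/g^p=1-x'/g^p$ tends to $1$. Since $g^p$ is a norm, (T2) shows that $(x',y')$ is
eventually admissible. By Lemma~\ref{lem:admissible}~(ii), every twist of $X$ has
an $F$-point.

Consider the following subsets of ${}_{x_0}X(F)$, where $\rho(e)$ is viewed as a
point of $Q_F$ through (\ref{eq:embedding}):
$$
\Omega_0:=\{e\mid\rho(e)\text{ reduces to }(a_0,b_0)\},\qquad
\Omega_1:=\{e\mid\text{the reduction of }\rho(e)\text{ has }b=\infty\}.
$$
They are open for the $\pi$-adic topology, and nonempty by the two preceding
paragraphs and Lemma~\ref{lem:admissible}~(ii). By the definition of $\Phi$,
\begin{equation}\label{eq:values}
\Phi([\rho(e)])=\beta(a_0,b_0)\ \text{ for }e\in\Omega_0,\qquad
\Phi([\rho(e)])=0\ \text{ for }e\in\Omega_1.
\end{equation}

\smallskip
{\it Step 3. Two points of $U$.}
As an $H$-variety, $V$ is a product $X\times V'$, where the first factor is the
value $f(1)$. The variety $V'$ is the product of $\A^l$ and one factor for each
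double coset $H\gamma H\ne H$. We claim that ${}_{x_0}V'$ has an $F$-point.

If $\gamma$ normalizes $H$, then the factor is $X$, with the action changed by an
automorphism of $H$. Its twist is the twist of $X$ by some $H$-torsor, and has an
$F$-point by Step~2. If $\gamma$ does not normalize $H$, then the values
$f(\gamma\sigma)$ for $\sigma\in H$ identify the factor with $X^p$, on which $H$
acts by cyclic permutation. The $F$-points of its twist are the
$F_{x_0}$-points of $X$, and these exist since $X$ is an affine space.
This proves the claim.

Let $\widetilde U$ be the inverse image of $U$ in
${}_{x_0}V={}_{x_0}X\times{}_{x_0}V'$. It is a nonempty Zariski open subset, and
so is its image in ${}_{x_0}V'$. By the claim and (T1), this image contains an
$F$-point $e'$. The fiber of $\widetilde U$ over $e'$ is a nonempty Zariski open
subset of ${}_{x_0}X$. By (T1) again, it contains points $e_0\in\Omega_0$ and
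$e_1\in\Omega_1$. For $i=0,1$, let $q_i\in U(F)$ be the image of $(e_i,e')$.

\smallskip
{\it Step 4. The zero-cycles of these points.}
The projection $V\to X$ is $H$-equivariant. Hence we have morphisms
$$
V^\circ/\Gamma\longleftarrow V^\circ/H\longrightarrow X/H
\stackrel{\rho}{\longrightarrow}\A^2_F\subset Q_F,
$$
of which the leftmost is finite \'etale of degree $d$.
For $q\in U(F)$, let $D(q)\in Z_0(Q_F)$ be the push-forward of the fiber of
$V^\circ/H$ over $q$. If $q$ is the image of $f\in V^\circ(\ol F)$, then $D(q)$
becomes $\sum_{j=1}^d[\rho(f(\gamma_j))]$ over the algebraic closure $\ol F$.

Choose an $F$-algebra homomorphism $F_{x_0}\to\ol F$. It turns $(e_i,e')$ into a
point $f_i\in V^\circ(\ol F)$ over $q_i$ with $\rho(f_i(1))=\rho(e_i)$.
The points $f_0$ and $f_1$ have the same component in $V'$, so that
$f_0(\gamma_j)=f_1(\gamma_j)$ for $j\ge2$.
Therefore $D(q_0)-D(q_1)=[\rho(e_0)]-[\rho(e_1)]$. By (\ref{eq:values}),
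\begin{equation}\label{eq:nonzero}
\Phi\bigl(D(q_0)-D(q_1)\bigr)=\beta(a_0,b_0)\ne0.
\end{equation}

\smallskip
{\it Step 5. The contradiction.}
Let $L\to U$ be a morphism joining $q_0$ and $q_1$ as in (R), and let $t$ be the
coordinate of $L\subset\A^1_F$. Pulling back $V^\circ/H\to V^\circ/\Gamma$, we get
a finite \'etale cover of $L$. Let $C_1,\ldots,C_r$ be the regular projective
models of its connected components, and $\psi_j:C_j\to Q_F$ the morphisms
induced by $\rho$.

The fibers of $C_j\to\bP^1_F$ over $0$ and $1$ are those of the \'etale cover. Hence
$$
D(q_0)-D(q_1)=\sum_{j=1}^r\psi_{j*}\dv\bigl(t/(t-1)\bigr).
$$
Each $\psi_j$ comes from an $F(C_j)$-point of $X/H$, and so is given by an
admissible pair by Lemma~\ref{lem:admissible}~(i).
By Proposition~\ref{prop:key}, $\Phi$ vanishes on the right-hand side.
This contradicts (\ref{eq:nonzero}). \qed

\subsection{Proof of Corollary~\ref{cor:main}}

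Assertions (i) and (ii) follow from Theorem~\ref{thm:main}, (\ref{eq:chain}) and
Lemma~\ref{lem:rational}.

(iii) The ideal $\pl(\phi)$ contains $\phi(s)-s=1$. By (\ref{eq:etale}), the ring
$\kx$ is finite \'etale over $\kx^\phi$. Hence $\kx^\phi$ is smooth over $k$.
If it were a retract of a polynomial ring, then its spectrum would be retract
rational by definition.

(iv) The twist ${}_t\A^n_{k(t)}$ is split by the extension $k(S)/k(t)$, where
$t=S^p-S$. Its function field is $\kxr(S)^H=\kxr^\phi(S-s)$, which is purely
transcendental over $\kxr^\phi$. If it were stably rational over $k(t)$, then it
would be stably rational over $k$, and so would $\kxr^\phi$. \qed

\section{Questions}\label{sect:questions}

\nd (1) For $k$ as in Theorem~\ref{thm:main}, let $n(k)$ be the least $n$ for which
some $\phi\in\Aut_k\kx$ of order $p$ has an irrational invariant field.
We have $3\le n(k)\le p+2$.

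\begin{q}
Does every automorphism of order $p$ of $k[x_1,x_2,x_3]$ have a rational invariant
field? Does $n(k)$ tend to infinity with $p$?
\end{q}

\nd (2) The automorphism (\ref{eq:phi}) is defined for every $c\in k$.
However, our proof needs a valuation for which $c$ is small and nonzero.

\begin{q}
Does Theorem~\ref{thm:main} hold when $k$ is algebraic over $\Fp$?
\end{q}

\nd (3) Kuroda conjectures that every tame automorphism of order $p$ of
$k[x_1,x_2,x_3]$ is conjugate to a triangular one \cite[Conjecture 7.3]{K1}.
A triangular automorphism of order $p$ lies in a connected unipotent algebraic
group. So, by Corollary~\ref{cor:main}~(ii), a positive answer to the next question
would show that the analogous statement fails in high dimension, even birationally.

\begin{q}
Is the automorphism in Theorem~\ref{thm:main} stably tame with respect to the
variables of Proposition~\ref{prop:polynomial}?
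\end{q}

\end{document}
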